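\documentclass[notitlepage,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\var}{\varphi}
\newcommand{\hd}{\hat{\delta}}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\rule{2mm}{2mm}\medskip}
\newenvironment{pfn}[1]{\noindent{\sc Proof of #1}.\enspace}{\hfill\rule{2mm}{2mm}\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{df}{Definition}[section]

\title{\Large\textbf{The Yamabe problem on orbifolds:\\
existence without a positive mass theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\begin{abstract}
\noindent
The Yamabe problem can fail to have a solution on a compact orbifold. We prove
that it has one, in every conformal class and every dimension $n\ge3$, if the
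points of largest isotropy order form an infinite set and all isotropy orders
divide the largest one. For orbifolds whose isotropy groups have order at most
two, we prove that a solution exists unless there is exactly one singular point.
By an example of Viaclovsky this exception cannot be removed. The proof rests on
the barycenter argument of Bahri and Coron.
\end{abstract}
}

\section{Introduction}

In \cite{V}, J. Viaclovsky considered the following question: is a compact
Riemannian orbifold conformal to an orbifold of constant scalar curvature? For
manifolds the answer is yes, by the work of Yamabe, Trudinger \cite{T}, Aubin
\cite{Au} and Schoen \cite{Sc}. Viaclovsky proved that it is no for the conformal
compactification of a nonflat hyperk\"ahler ALE four-manifold. The simplest
example comes from the Eguchi--Hanson metric and has one singular point, with
group $\Z_2$. It is thus an open problem to decide which singular sets force the
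existence of a solution.

Throughout, $(X^n,g)$ is a compact connected Riemannian orbifold with $n\ge3$.
Locally it is the quotient of a ball of $\R^n$ by a finite subgroup of $O(n)$,
and $g$ lifts to a smooth invariant metric. A function is smooth, or belongs to
$H^1$, when its lifts do. The metric $u^{4/(n-2)}g$ has constant scalar curvature
if and only if, for some constant $\lambda$,
\begin{equation}\tag{$P$}
L_gu:=-\Delta_gu+\frac{n-2}{4(n-1)}R_gu=\lambda u^{p},\qquad u>0\quad\mbox{on }X,
\qquad p=\frac{n+2}{n-2}.
\end{equation}
Write $\Gamma_x$ for the isotropy group of $x\in X$.

\begin{df}
We set $N=\max_x|\Gamma_x|$ and $Z=\{x\in X:|\Gamma_x|=N\}$. The {\bf weight} of
a point $x$ is $w(x)=N/|\Gamma_x|$.
\end{df}

In a chart centered at $z\in Z$, the set $Z$ is the fixed subspace of $\Gamma_z$.
Hence $Z$ is a finite disjoint union of closed manifolds.

Let $S$ be the best constant in the inequality
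$S\|u\|_{p+1}^2\le\|\nabla u\|_2^2$ on $\R^n$. When $L_g$ is positive, solutions
of $(P)$ are multiples of critical points of
\begin{equation}\label{J}
J(u)=N\left(\frac{\int_XuL_gu\,dv_g}{S\,\|u_+\|_{p+1}^2}\right)^{n/2}.
\end{equation}
With this normalization, a bubble centered at $x$ has energy $w(x)$. The
following criteria for existence are known.

\begin{thm}\label{t:known}
Equation $(P)$ has a solution in each of the following cases.
\begin{description}
\item(i) $L_g$ is not positive, or $L_g$ is positive and $\inf J<1$
(Akutagawa--Botvinnik \cite{AB}, Akutagawa \cite{Ak}, and, for arbitrary singular
sets, Akutagawa--Carron--Mazzeo \cite{ACM}).
\item(ii) $X$ is the quotient of a closed manifold by a finite group
(Hebey--Vaugon \cite{HV} and Madani \cite{Ma}, given the positive mass theorem).
\item(iii) $n=4$, $N=2$, and $Z$ is a finite set with at least two points
(Freguglia--Malchiodi--Malizia \cite{FMM}).
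\end{description}
\end{thm}

Condition (i) depends on the metric. It holds if the Weyl tensor does not vanish
to high order along $Z$ and $n\ge6$. In the other cases, and always when $n\le5$,
the usual test functions require a positive mass for an end modelled on
$\R^n/\Gamma_z$. Such masses can be negative. For the role of their sign in
dimension four see Ju--Viaclovsky \cite{JV}. The result (iii) is the closest to
ours. Its proof is a mountain pass argument, which uses a positive mass theorem at
the regular points. Like \cite{FM}, it also allows conical metrics whose lifts are
not smooth, which we do not consider.

There is a way to the Yamabe theorem that does not involve the sign of the mass.
It is due to Bahri \cite{Ba} and Bahri--Brezis \cite{BB}, and is based on the
topological argument of Bahri--Coron \cite{BC}. Ould Ahmedou \cite{OA} used it to
solve Escobar's problem on locally conformally flat manifolds with umbilic
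boundary. If there is no solution, the spaces of barycenters of $k$ points are
homologically nontrivial in the sublevel sets for every $k$. On the other hand,
the interaction of many bubbles makes them trivial for large $k$. We carry the
scheme of \cite{OA} over to orbifolds, with $Z$ in the place of the boundary, and
obtain the following result.

\begin{thm}\label{t:main}
Let $(X^n,g)$, $n\ge3$, be a compact connected Riemannian orbifold such that
$|\Gamma_x|$ divides $N$ for every $x$. Assume one of the following:
\begin{description}
\item(a) $Z$ is infinite;
\item(b) two distinct points of $Z$ are joined by a Lipschitz path along which
$|\Gamma_x|\ge N/2$.
\end{description}
Then $(P)$ has a smooth solution.
\end{thm}

The hypotheses do not involve the metric. When $N=2$, every path satisfies the
inequality in (b). We therefore get:

\begin{cor}\label{c:main}
Every conformal class on $X$ contains a metric of constant scalar curvature in
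each of the following cases.
\begin{description}
\item(i) All isotropy groups have order at most two, and the singular set is not a
single point.
\item(ii) All nontrivial isotropy groups have the same order, and the singular set
is infinite.
\item(iii) All isotropy orders are powers of one prime, and $Z$ is infinite.
\end{description}
\end{cor}

By Viaclovsky's example, the exception in (i) cannot be removed. For orbifold
metrics, (i) extends Theorem \ref{t:known}(iii) to all dimensions and to singular
sets of any dimension. Parts (ii) and (iii) apply to many orbifolds which are not
covered by a manifold. Examples are the product of a teardrop with a closed
manifold and the weighted projective spaces $\mathbb{CP}(1,\dots,1,m,m)$. To our
knowledge, no existence theorem valid in every conformal class was available for
these. We do not claim that our solution minimizes $J$. We also do not know
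whether the divisibility assumption is necessary.

Let us indicate what we borrow. The induction of Section 5 and the convexity
inequality of Section 4 are versions of those in \cite{BC,OA}. Test functions
whose error exceeds the interaction of two bubbles already occur in \cite{BB}.
Bubbles of two different weights appear in the work of Mayer--Ndiaye \cite{MN} on
manifolds with boundary, and weighted barycenter spaces appear in \cite{CM,AK}.
For recent results on smooth manifolds in this circle of questions, see
\cite{MaN,ChM}. Two points are specific to the present paper. We construct a
continuous map which records the bubbles centered on $Z$ and ignores those which
merely converge to $Z$. In case (b), where $Z$ carries no homology of positive
degree, we run the induction on a sequence of spheres made of weighted barycenters
of a path.

The paper is arranged as follows. Section 2 contains the construction of the
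almost solutions. In Section 3 we describe the loss of compactness and the
deformations we need. Section 4 estimates $J$ on sums of almost solutions,
uniformly in their number. Theorem \ref{t:main} is proved in Section 5. Technical
lemmas and known results are gathered in the appendix.

\section{Construction of almost solutions}

If the first eigenvalue of $L=L_g$ is not positive, Theorem \ref{t:known}(i)
applies. We therefore suppose that it is positive, take $\lambda=1$, and use the
norm $\|u\|^2=\int uLu$ on $H^1(X)$. A nonzero nonnegative weak solution is smooth
and positive, by \cite{T} and the maximum principle applied in the charts. We
argue by contradiction, so until the end of Section 5 we assume that
\begin{equation}\tag{$H$}
(P)\mbox{ has no solution.}
\end{equation}
In particular $J\ge1$, by Theorem \ref{t:known}(i).

Let $d$ be the distance of $X$. For $a\in X$ and $0<\mu\le1$ put
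$$
\delta_\mu(r)=\left(\frac{\sqrt{n(n-2)}\,\mu}{\mu^2+r^2}\right)^{\frac{n-2}2},
\qquad \delta_{a,\mu}=\delta_\mu(d(a,\cdot)),\qquad
\rho=\rho_{a,\mu}=(\mu^2+d(a,\cdot)^2)^{1/2}.
$$
On $\R^n$ one has $-\Delta\delta_\mu=\delta_\mu^p$ and
$\int|\nabla\delta_\mu|^2=\int\delta_\mu^{p+1}=S^{n/2}$. Let $r(a)$ be the
supremum of the radii $r$ for which $\exp_a$ embeds $B_r/\Gamma_a$ in $X$. Every
point of $B(a,r(a))$ has isotropy order at most $|\Gamma_a|$.

\begin{df}
A sequence $(a_j,\mu_j)$ is {\bf centered} if $\mu_j\to0$ and
$r(a_j)/\mu_j\to\infty$. Two sequences $(a_j,\mu_j)$ and $(a'_j,\mu'_j)$ are
{\bf separated} if $\Xi(a_j,\mu_j;a_j',\mu_j')\to\infty$, where
$$
\Xi(a,\mu;a',\mu')=\frac{\mu}{\mu'}+\frac{\mu'}{\mu}+\frac{d(a,a')^2}{\mu\mu'}.
$$
\end{df}

Along a centered sequence, the rescaled balls $B(a_j,R\mu_j)$ approach balls of
the flat cones $\R^n/\Gamma_{a_j}$. The energy outside these balls is small for
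large $R$, since $|\nabla d|\le1$ and balls of radius $r$ have volume at most
$Cr^n$. Hence, with $\delta_j=\delta_{a_j,\mu_j}$,
\begin{equation}\label{centered}
\|\delta_j\|^2=\int\delta_j^{p+1}+o(1)=\frac{S^{n/2}}{N}w(a_j)+o(1),\qquad
L\delta_j-\delta_j^p\to0\ \mbox{ in }H^{-1}.
\end{equation}
As on $\R^n$, the integrals $\int\delta_{a,\mu}\delta_{a',\mu'}^p$ and
$\int|\nabla\delta_{a,\mu}||\nabla\delta_{a',\mu'}|$ tend to zero uniformly as
$\Xi\to\infty$.

We now choose the set which will carry our bubbles. It is the image of a Lipschitz
map $\gamma:T\to X$, where $T$ has dimension $D\ge1$ and a base point $s_0$. We
also choose a component $V$ of $Z$, an exponent $\alpha$, and conformal metrics
$g_a=\Lambda_a^{4/(n-2)}g$ for $a\in\gamma(T)$.

\medskip\noindent
{\bf Case (a).} Let $V$ be a component of $Z$ of positive dimension. Let $T=V$,
let $\gamma$ be the inclusion, and let $s_0$ be any point of $V$. The function
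$r(\cdot)$ is bounded below on $V$. Since $D\le n$ and $n(n-2)<(n-1)^2$, we can
fix $\alpha<\frac{n-1}2$ with
\begin{equation}\label{alpha}
\frac{D(n-2)}{D+n-2}<\alpha<n-2 .
\end{equation}
We let $g_a$ be a conformal normal metric at $a$ \cite[Section 5]{LP}. Thus
$\Lambda_a(a)=1$, $d\Lambda_a(a)=0$, and $\det g_a=1+O(r^{2n})$ in $g_a$-normal
coordinates. These conditions determine the relevant Taylor polynomial of
$\log\Lambda_a$ uniquely. So it is $\Gamma_a$-invariant and smooth in $a$. We
define $\log\Lambda_a$ as this polynomial times a fixed radial cut-off.

\medskip\noindent
{\bf Case (b).} We may suppose that $Z$ is finite. After shortening the path, we
have $\gamma:T=[0,1]\to X$ such that $\gamma(0)\neq\gamma(1)$ lie in $Z$ and
$w(\gamma(s))=2$ for $0<s<1$. Put $s_0=1$, $V=\{\gamma(1)\}$ and $\Lambda_a=1$.
Here $D=1$, and we fix $\alpha<1$ satisfying (\ref{alpha}).

\medskip
In both cases let $d_a$ be the $g_a$-distance from $a$. We define the almost
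solutions $\var_{a,\mu}$, for $a\in\gamma(T)$, by
$$
L\var_{a,\mu}=\hd_{a,\mu}^{\,p},\qquad \hd_{a,\mu}=\Lambda_a\,\delta_\mu(d_a).
$$
They are positive, and they depend continuously on $(a,\mu)$ in $H^1$. From now on
$c$ and $C$ are positive constants which depend only on the choices above.

\begin{lem}\label{l:R}
There holds $|R_{g_a}|\le C\rho_{a,\mu}^{\alpha-2}$ for $a\in\gamma(T)$ and
$0<\mu\le1$.
\end{lem}

\begin{pf}
This is obvious if $\alpha\le2$. Otherwise we are in case (a) and $n\ge6$. Let
$\bar m=\lfloor\frac{n-2}2\rfloor$. Write $g_a=\exp(h)$ in normal coordinates at
$a$. Since $J\ge1$ and $|\Gamma_a|=N$, no $\Gamma_a$-invariant function supported
in the chart has Yamabe quotient less than $S$. By Lemma \ref{l:local},
$h=O(r^{\bar m+1})$. This holds at every $a\in V$, and the metrics $g_a$ form a
compact smooth family. So $|R_{g_a}|\le Cd_a^{\bar m-1}$ uniformly in $a$. Finally
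$\alpha<\frac{n-1}2\le\bar m+1$.
\end{pf}

\begin{lem}\label{l:point}
For $a\in\gamma(T)$ and $0<\mu\le1$ we have
$$
c\,\delta_{a,\mu}\le\var_{a,\mu}\le C\delta_{a,\mu},\qquad
\hd_{a,\mu}\le(1+C\rho^\alpha)\,\var_{a,\mu}.
$$
\end{lem}

\begin{pf}
We drop the indices. The functions $\hd$, $\delta$ and $\mu^{(n-2)/2}\rho^{2-n}$
are comparable. So the first assertion follows from Lemma \ref{l:green} with
$s=n+2$.

Fix a small $r_0>0$ and a smooth nonincreasing function $\chi$, equal to $1$ on
$[0,r_0]$ and to $0$ on $[2r_0,\infty)$. We claim that $\psi=\chi(d_a)\hd$
satisfies, in the weak sense,
\begin{equation}\label{sub}
L\psi\le\hd^{\,p}+C\rho^{\alpha-2}\hd .
\end{equation}
The terms containing derivatives of $\chi$ are $O(\mu^{(n-2)/2})$, so they are
harmless. In normal coordinates,
$$
-\Delta_{g_a}\delta_\mu(r)=\delta_\mu^p-(\partial_r\log\sqrt{\det g_a})\,\delta_\mu',
\qquad r|\delta_\mu'|\le(n-2)\delta_\mu .
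$$
In case (a), (\ref{sub}) follows from this formula, Lemma \ref{l:R} and the
identity $L_g(\Lambda_av)=\Lambda_a^pL_{g_a}v$.

In case (b), the ball $B(a,3r_0)$ lies in one of finitely many fixed charts. There
$\psi$ lifts to the maximum of the smooth functions
$(\chi\delta_\mu)(\mbox{dist}(\tilde a,\cdot))$, where $\tilde a$ runs over the
lifts of $a$. Since $\partial_r\log\sqrt{\det g}=O(r)$, the image under $L$ of
each of these functions is at most $\delta^p+C\delta$. A maximum of subsolutions
is a weak subsolution, and (\ref{sub}) follows.

Now (\ref{sub}) and Lemma \ref{l:green} with $s=n-\alpha$ give
$\psi\le\var+C\rho^\alpha\hd$. Since $\hd-\psi\le C\rho^\alpha\hd$ and
$\hd\le C\var$, the lemma is proved.
\end{pf}

We shall measure the energy of $\var_{a,\mu}$ by the density
$$
e_{a,\mu}=NS^{-n/2}\left(\frac{L\var_{a,\mu}}{\var_{a,\mu}}\right)^{n/2}.
$$

\begin{lem}\label{l:int}
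For $a\in\gamma(T)$ and $0<\mu\le1$ the following hold.
\begin{description}
\item(i) $\int_Xe_{a,\mu}\le w(a)+C\mu^\alpha$.
\item(ii) $\int_{B(a,\mu)}e_{a,\mu}\ge c$.
\item(iii) If $\mu_j\to0$ and $\int_Xe_{a_j,\mu_j}-w(a_j)\to0$, then
$(a_j,\mu_j)$ is centered and $\|\var_{a_j,\mu_j}-\delta_{a_j,\mu_j}\|\to0$.
\end{description}
\end{lem}

\begin{pf}
We have $e=NS^{-n/2}\hd^{\,p+1}(\hd/\var)^{n/2}$. So Lemma \ref{l:point} gives
(ii). Since $\int\rho^\alpha\hd^{\,p+1}\le C\mu^\alpha$, it also gives
\begin{equation}\label{e}
\int_Xe_{a,\mu}\le NS^{-n/2}\int_X\delta_\mu(d_a)^{p+1}dv_{g_a}+C\mu^\alpha .
\end{equation}
In case (a) the last integral equals $S^{n/2}/N+O(\mu^n)$. In case (b) we lift it
to a chart with group $\Gamma$. The integrand becomes the maximum of
$|\Gamma|/|\Gamma_a|$ functions, each with integral at most $S^{n/2}+O(\mu^2)$. We
bound the maximum by the sum and divide by $|\Gamma|$. This proves (i).

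We turn to (iii). Sequences in $Z$ are centered, so we consider case (b) with
$w(a_j)=2$. Near $z\in Z$, a point $a$ of weight two has two lifts to the chart at
$z$. Their sum is fixed by $\Gamma_z$, and $z$ is isolated in $Z$, so the lifts
are $\pm y$. Consequently $r(a)\ge c\,d(a,Z)$ along $\gamma$. Suppose that
$|y_j|/\mu_j$ stays bounded along a subsequence, say $y_j/\mu_j\to y$. Then the
right hand side of (\ref{e}) tends to
$$
S^{-n/2}\int_{\R^n}\max\{\delta_1(|x-y|),\delta_1(|x+y|)\}^{p+1}dx<2,
$$
contrary to the hypothesis. So the sequence is centered. As $\Lambda_a(a)=1$, we
have $\hd_j^{\,p}-\delta_j^p\to0$ in $L^{2n/(n+2)}$. By (\ref{centered}) it
follows that $L(\var_j-\delta_j)\to0$ in $H^{-1}$.
\end{pf}

\section{Some facts on the loss of compactness}

We study $J$ on $\Sigma=\{u\in H^1(X):\|u\|=1,\ u_+\not\equiv0\}$. It is of class
$C^2$, and its sublevel sets $\{J\le b\}$ are complete. So the flow $\eta_t$ of
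$-\nabla J$ is defined for all $t\ge0$. For $u\in\Sigma$ let
$$
\hat u=(S^{n/2}J(u)/N)^{1/2}\,u .
$$
This is the multiple of $u$ for which $\|\hat u\|^2=\int\hat u_+^{p+1}$.

\begin{df}
A sequence $u_j\in\Sigma$ is {\bf $k$-concentrating} if every subsequence has a
further subsequence along which
\begin{equation}\label{dec}
\hat u_j=\sum_{i=1}^l\delta_{a_{ij},\mu_{ij}}+o(1)\quad\mbox{in }H^1(X),
\qquad\sum_{i=1}^lw(a_{ij})=k,
\end{equation}
where the $l$ sequences $(a_{ij},\mu_{ij})_j$ are centered and pairwise separated.
\end{df}

This property is preserved when $u_j$ is changed by $o(1)$ in $\Sigma$. The next
statement is the orbifold form of Struwe's theorem. Its proof is in the appendix.

\begin{pro}\label{p:ps}
Assume $(H)$. If $J(u_j)\to b<\infty$ and $\nabla J(u_j)\to0$, then $b$ is a
positive integer $k$ and $(u_j)$ is $k$-concentrating.
\end{pro}

The level $b$ is an integer because all the weights are integers. This is the
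purpose of the divisibility assumption.

\begin{lem}\label{l:def}
Assume $(H)$.
\begin{description}
\item(i) If $[b,b']$ contains no positive integer, the inclusion
$\{J<b\}\subset\{J<b'\}$ is a homotopy equivalence.
\item(ii) If $J(u)<k+\e$, $0\le t\le1$ and $J(\eta_tu)\ge k-\e$, then
$\|\eta_tu-u\|\le\sqrt{2\e}$.
\item(iii) If $\e_j\to0$, $J(u_j)<k+\e_j$ and $J(\eta_1u_j)\ge k-\e_j$, then
$(\eta_1u_j)$ is $k$-concentrating.
\end{description}
\end{lem}

\begin{pf}
In (i), $\|\nabla J\|$ is bounded below on $\{b\le J\le b'\}$ by Proposition
\ref{p:ps}. So some $\eta_t$ maps $\{J<b'\}$ into $\{J<b\}$, and the flow
preserves both sets.

In (ii) we have $\int_0^t\|\nabla J(\eta_su)\|^2ds\le2\e$, and we apply the
Cauchy--Schwarz inequality.

In (iii), the same bound gives a point of the trajectory at which
$\|\nabla J\|\le\sqrt{2\e_j}$. This point is within $\sqrt{2\e_j}$ of
$\eta_1u_j$. We conclude by Proposition \ref{p:ps}.
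\end{pf}

We need to read off continuously those bubbles in (\ref{dec}) which are centered
on $V$. The measure $\hat u^{p+1}dv$ cannot do this. Indeed, it does not
distinguish a bubble of weight $m$ converging to a point of $V$ from $m$ bubbles
of weight one. We compare $u$ with the bubbles of $V$ at all scales instead.

Denote by $[a]$ the Dirac mass at $a$. Let $\mathcal E$ be the dual of the space
of Lipschitz functions on $V$. On bounded sets of positive measures, the norm of
$\mathcal E$ induces weak convergence.

\begin{lem}\label{l:nu}
There is a continuous map $\nu:\Sigma\to\mathcal E$ such that, whenever
(\ref{dec}) holds,
$$
\nu(u_j)-\sum_{i:\ a_{ij}\in V}[a_{ij}]\longrightarrow0 .
$$
\end{lem}

\begin{pf}
Let $m=\dim V$, and let $da$ be the Riemannian measure of $V$. If $m=0$, this is
the unit mass. For $(a,\mu)\in V\times(0,1]$ put
$q_u(a,\mu)=NS^{-n/2}\int_X\hat u\,\delta_{a,\mu}^p$, and define
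$$
\nu(u)=\frac1{c_0}\int_V\int_0^1\Big(q_u(a,\mu)-\frac12\Big)_+[a]\;
\frac{d\mu\,da}{\mu^{m+1}} .
$$
The constant $c_0$ is chosen below. The functions $\delta_{a,\mu}^p$ are bounded
in $L^{2n/(n+2)}$ and tend weakly to zero as $\mu\to0$. So $q_u$ depends
continuously on $u$ in the uniform norm, and $q_u(a,\mu)\to0$ as $\mu\to0$,
uniformly in $a$. Therefore $\nu$ is well defined and continuous.

Assume (\ref{dec}). Passing to a subsequence, we may suppose that for each $i$ the
point $a_{ij}$ lies in $V$ either for all $j$ or for none. Uniformly in $(a,\mu)$,
$$
q_{u_j}(a,\mu)=NS^{-n/2}\sum_i\int_X\delta_{a_{ij},\mu_{ij}}\delta_{a,\mu}^p+o(1).
$$
So for a large fixed $R$ and large $j$, we have $q_{u_j}<\frac12$ outside the sets
$$
G_{ij}=\{(a,\mu)\in V\times(0,1]:\Xi(a,\mu;a_{ij},\mu_{ij})\le R\}.
$$
By separation these sets are eventually disjoint, and on $G_{ij}$ all the terms of
the sum but the $i$-th are $o(1)$.

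If $G_{ij}\neq\emptyset$, then $d(a_{ij},V)\le R\mu_{ij}<r(a_{ij})$ for large $j$.
This forces $|\Gamma_{a_{ij}}|=N$, and then $a_{ij}\in V$. So the indices with
$a_{ij}\notin V$ do not contribute.

If $a_{ij}\in V$, we write $a=\exp_{a_{ij}}(\mu_{ij}y)$ with
$y\in\R^m\subset\R^n$, and $\mu=\mu_{ij}t$. On $G_{ij}$ the function $q_{u_j}$
then converges uniformly to
$$
q_0(y,t)=S^{-n/2}\int_{\R^n}\delta_1(|x|)\,\delta_t(|x-y|)^pdx ,
$$
and the measure converges to $t^{-m-1}dt\,dy$. The lemma follows with
$c_0=\iint(q_0-\frac12)_+t^{-m-1}dt\,dy$. This number is finite because
$\{q_0\ge\frac12\}$ is compact, and positive because $q_0(0,1)=1$.
\end{pf}

\section{The functional near its potential critical points at infinity}

In this section we consider sums
\begin{equation}\label{sum}
u=\sum_{i=1}^lt_i\var_{a_i,\mu},\qquad t_i>0,\quad\sum_it_i=1,\quad a_i\in\gamma(T).
\end{equation}
We call $\sum_iw(a_i)$ the weight of the sum. The error $\mu^\alpha$ of one almost
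solution is much larger than the interaction $\mu^{n-2}$ of two distant ones. We
must therefore let the number of terms grow as $\mu$ decreases, and it is essential
that the constants below do not depend on $l$. Write $\var_i=\var_{a_i,\mu}$,
$e_i=e_{a_i,\mu}$ and $b_i=t_i\var_i/u$.

\begin{lem}\label{l:be}
There are constants $C_1,c_1>0$ such that every sum (\ref{sum}) has the following
properties.
\begin{description}
\item(i)
$\displaystyle J(u)\le\sum_i\int_Xb_ie_i\le\sum_iw(a_i)+C_1l\mu^\alpha
-\sum_i\int_X(1-b_i)e_i$.
\item(ii) If $i\ne i'$, $t_i\le t_{i'}$ and $d(a_i,a_{i'})\le\ell$, then
$$
\int_X(1-b_i)e_i\ge c_1\min\{1,\mu/\ell\}^{n-2}.
$$
\end{description}
\end{lem}

\begin{pf}
We have $Lu/u=\sum_ib_i\,L\var_i/\var_i$ and $\sum_ib_i=1$. The inequalities of
H\"older and Jensen give
$$
\int uLu\le\|u\|_{p+1}^2\left(\int\Big(\frac{Lu}u\Big)^{n/2}\right)^{2/n}
\le\|u\|_{p+1}^2\left(\sum_i\int b_i\Big(\frac{L\var_i}{\var_i}\Big)^{n/2}\right)^{2/n}.
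$$
This is the first inequality of (i). The second one follows from Lemma
\ref{l:int}(i).

In (ii), Lemma \ref{l:point} shows that on $B(a_i,\mu)$
$$
1-b_i\ge\frac{t_{i'}\var_{i'}}{t_i\var_i+t_{i'}\var_{i'}}
\ge\frac{\var_{i'}}{\var_i+\var_{i'}}\ge c\Big(\frac{\mu}{\mu+\ell}\Big)^{n-2}.
$$
We integrate against $e_i$ and use Lemma \ref{l:int}(ii).
\end{pf}

The next lemma describes the sums for which (i) is almost an equality.

\begin{lem}\label{l:top}
Fix $k$. Let $u_j$ be sums (\ref{sum}) of weight at most $k$, with $\mu_j\to0$ and
$\liminf J(u_j)\ge k$. Then the weight equals $k$ for large $j$, and
$u_j/\|u_j\|$ is $k$-concentrating. Moreover (\ref{dec}) holds with the points
$a_{ij}$ of the sum and with $\mu_{ij}=\mu_j$.
\end{lem}

\begin{pf}
We pass to a subsequence along which $l$ and the weights $w_i=w(a_{ij})$ are
constant and the coefficients converge to numbers $\bar t_i\ge0$. Lemmas
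\ref{l:be}(i) and \ref{l:int}(i) force
$$
\sum_iw_i=k,\qquad\int e_i\to w_i,\qquad\int(1-b_i)e_i\to0 .
$$
By Lemma \ref{l:int}(iii), each sequence $(a_{ij},\mu_j)$ is centered and
$\var_i=\delta_{a_{ij},\mu_j}+o(1)$. By Lemma \ref{l:be}(ii), these sequences are
pairwise separated. So (\ref{centered}) yields
$$
J(u_j)\to\frac{(\sum_iw_i\bar t_i^{\,2})^{n/2}}{(\sum_iw_i\bar t_i^{\,p+1})^{(n-2)/2}} .
$$
By H\"older's inequality this limit is at most $\sum_iw_i=k$, with equality only
if all the $\bar t_i$ are equal. They are therefore equal, and (\ref{dec})
follows.
\end{pf}

Define $\mu_k$ by $C_1k\mu_k^\alpha=\frac14$. We may assume $C_1\ge1$, so that
$\mu_k\le1$.

\begin{pro}\label{p:bp}
\begin{description}
\item(i) If $\mu\le\mu_k$, a sum (\ref{sum}) of weight $k'\le k$ satisfies
$J(u)\le k'+\frac14$.
\item(ii) There is an integer $k_0$ such that, for $k\ge k_0$ and $\mu=\mu_k$,
every sum (\ref{sum}) of weight at most $k$ satisfies $J(u)<k-\frac12$.
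\end{description}
\end{pro}

\begin{pf}
Part (i) follows from Lemma \ref{l:be}(i), since $l\le k$.

In (ii) we may therefore assume that the weight is exactly $k$. Then $l\ge k/2$.
For large $k$, the set $\gamma(T)$ is the union of at most $k/4$ disjoint sets of
diameter at most $\ell=Ck^{-1/D}$. In each of these sets we group the points $a_i$
in pairs, leaving out at most one. This gives at least $k/8$ disjoint pairs of
indices. We apply Lemma \ref{l:be}(ii) to each pair and obtain
$$
J(u)\le k+\frac14-c\,k\min\{1,k^{\frac1D-\frac1\alpha}\}^{n-2}.
$$
The first inequality in (\ref{alpha}) says that
$1+(n-2)(\frac1D-\frac1\alpha)>0$. So the subtracted term tends to infinity with
$k$.
\end{pf}

\section{Proof of Theorem \ref{t:main}}

For $k\ge1$ we introduce the space of weighted barycenters
$$
B_k=\Big\{\sum_{i=1}^lt_i[s_i]:\ t_i>0,\ \sum_it_i=1,\ s_i\in T,\
\sum_iw(\gamma(s_i))\le k\Big\}.
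$$
It is compact for the weak topology of measures. We set $B_0=\emptyset$ and
$\mathcal M_k=B_k\setminus B_{k-1}$. We also set
$$
W_k=\{u\in\Sigma:J(u)<k+\tfrac12\},
$$
so that $W_0=\emptyset$. Finally we define the continuous map
$$
f_\mu:B_k\to\Sigma,\qquad
f_\mu\Big(\sum_it_i[s_i]\Big)=
\frac{\sum_it_i\var_{\gamma(s_i),\mu}}{\|\sum_it_i\var_{\gamma(s_i),\mu}\|}.
$$
Homology and cohomology have coefficients in $\Z_2$.

\begin{pro}\label{p:zero}
\begin{description}
\item(i) For $\mu\le\mu_k$, the map $f_\mu$ sends $(B_k,B_{k-1})$ to
$(W_k,W_{k-1})$. The induced homomorphism $f_*$ does not depend on $\mu$.
\item(ii) For $k\ge k_0$, the homomorphism
$f_*:H_*(B_k,B_{k-1})\to H_*(W_k,W_{k-1})$ is zero.
\end{description}
\end{pro}

\begin{pf}
Part (i) follows from Proposition \ref{p:bp}(i) and the continuity in $\mu$. For
(ii), we have $f_{\mu_k}(B_k)\subset W_{k-1}$ by Proposition \ref{p:bp}(ii).
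\end{pf}

We now describe the topology of $B_k$. The details are in Lemma \ref{l:bar}. The
set $\mathcal M_k$ is a manifold, and $B_k$ has a fundamental class
$[B_k]\in\tilde H_*(B_k)$. We call $\omega_k$ its image in $H_*(B_k,B_{k-1})$.
Since $\gamma(s_0)$ has weight one, for $k\ge2$ the formula
\begin{equation}\label{cone}
(\sigma,t)\mapsto(1-t)\sigma+t[s_0]
\end{equation}
maps the cone over $B_{k-1}$ into $B_k$. Let $\kappa_k\in H_*(B_k,B_{k-1})$ be the
image of the cone over $[B_{k-1}]$. Then
\begin{equation}\label{bd}
\partial\kappa_k=\omega_{k-1}\quad\mbox{in }H_*(B_{k-1},B_{k-2}).
\end{equation}
We let $\kappa_1\in H_0(B_1)$ be the class of the point $[s_0]$.

Let $\mathcal D_k\subset\mathcal E$ be the set of sums of at most $k$ unit Dirac
masses of $V$, repetitions and the empty sum being allowed. It is the disjoint
union of the symmetric products $SP^l(V)$, $0\le l\le k$, and hence a compact
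polyhedron. For distinct $s_i$ we put
$$
\pi:\mathcal M_k\to\mathcal D_k,\qquad
\pi\Big(\sum_it_i[s_i]\Big)=\sum_{i:\ \gamma(s_i)\in V}[\gamma(s_i)].
$$
Suppose that $K\subset O\subset\mathcal M_k$, with $K$ compact and $O$ open and
relatively compact in $\mathcal M_k$. We write $x|_K$ for the image of
$x\in H_*(B_k,B_{k-1})$ in $H_*(B_k,B_k\setminus K)\cong H_*(O,O\setminus K)$.
Lemma \ref{l:bar} provides a class $\theta\in H^*(\mathcal D_k)$ such that, for
all such $K$ and $O$,
\begin{equation}\label{cap}
\pi^*\theta\cap\omega_k|_K=\kappa_k|_K .
\end{equation}

\begin{lem}\label{l:step}
Assume $(H)$. If $f_*\omega_k=0$ in $H_*(W_k,W_{k-1})$, then $f_*\kappa_k=0$ in
the same group.
\end{lem}

\begin{pf}
Choose $\tau>0$ such that the open $\tau$-neighborhood $\mathcal U$ of
$\mathcal D_k$ in $\mathcal E$ retracts onto $\mathcal D_k$. We use the retraction
to extend $\theta$ to $\mathcal U$. Put $\mathcal V=\nu^{-1}(\mathcal U)$. By
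Lemma \ref{l:nu} this set is open, and every $k$-concentrating sequence eventually
lies in it.

Let $0<\e<\frac14$, choose $\mu$ with $C_1k\mu^\alpha<\e$, and write $f=f_\mu$.
Set
$$
A=\{J<k-\e\},\qquad Q=\{J<k+\e\},\qquad Q'=A\cup(Q\cap\mathcal V),
$$
$$
K=\{\sigma\in B_k:J(f\sigma)\ge k-\e\},\qquad
O=\{\sigma\in B_k:J(f\sigma)>k-2\e\}.
$$
By Lemma \ref{l:be}(i), $f$ maps $(B_k,B_{k-1})$ to $(Q,A)$, and the closure of
$O$ is a compact subset of $\mathcal M_k$. We claim that for small $\e$:
\begin{description}
\item(1) $\eta_1(Q)\subset Q'$;
\item(2) $\eta_t(f(B_k))\subset Q'$ for $0\le t\le1$;
\item(3) $\|\nu(f\sigma)-\pi(\sigma)\|_{\mathcal E}<\tau$ for all $\sigma\in O$.
\end{description}
To see this, consider a sequence of counterexamples with $\e\to0$, and hence
$\mu\to0$. For (1) it contradicts Lemma \ref{l:def}(iii). For (2) it contradicts
Lemmas \ref{l:top} and \ref{l:def}(ii). For (3) it contradicts Lemmas \ref{l:top}
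and \ref{l:nu}. We fix such an $\e$.

By Lemma \ref{l:def}(i), the inclusions induce isomorphisms
\begin{equation}\label{iso}
H_*(W_k,W_{k-1})\cong H_*(W_k,A)\cong H_*(Q,A).
\end{equation}
So $f_*\omega_k=0$ in $H_*(Q,A)$. By (1) we get $(\eta_1f)_*\omega_k=0$ in
$H_*(Q',A)$. By (2), the maps $\eta_1f$ and $f$ from $(B_k,B_{k-1})$ to $(Q',A)$
are homotopic. Hence $f_*\omega_k=0$ in $H_*(Q',A)$.

By (3), $f(O)\subset Q\cap\mathcal V$. We thus have a commutative diagram whose
vertical arrows are excisions:
$$
\begin{array}{ccc}
H_*(O,O\setminus K)&\stackrel{f_*}{\longrightarrow}&
H_*(Q\cap\mathcal V,A\cap\mathcal V)\\[2pt]
\downarrow\cong&&\downarrow\cong\\[2pt]
H_*(B_k,B_k\setminus K)&\stackrel{f_*}{\longrightarrow}&H_*(Q',A).
\end{array}
$$
Therefore $f_*(\omega_k|_K)=0$ in the upper right group. Again by (3), the maps
$\nu\circ f$ and $\pi$ from $O$ to $\mathcal U$ are homotopic along segments. So
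$f^*\nu^*\theta=\pi^*\theta$ on $O$. By (\ref{cap}) and the naturality of the cap
product,
$$
f_*(\kappa_k|_K)=f_*(f^*\nu^*\theta\cap\omega_k|_K)
=\nu^*\theta\cap f_*(\omega_k|_K)=0 .
$$
It follows that $f_*\kappa_k=0$ in $H_*(Q',A)$, and so in $H_*(Q,A)$. We conclude
by (\ref{iso}).
\end{pf}

\begin{pro}\label{p:nonzero}
Assume $(H)$. Then $f_*\omega_k\ne0$ in $H_*(W_k,W_{k-1})$ for every $k\ge1$.
\end{pro}

\begin{pf}
Since $W_0=\emptyset$, the class $f_*\kappa_1$ of a point is not zero. So
$f_*\omega_1\neq0$ by Lemma \ref{l:step}.

Let $k\ge2$, and assume that $f_*\omega_{k-1}\ne0$. For $\mu\le\mu_k$, the map
$f_\mu$ sends the triple $(B_k,B_{k-1},B_{k-2})$ to $(W_k,W_{k-1},W_{k-2})$. By
(\ref{bd}), $\partial f_*\kappa_k=f_*\omega_{k-1}\neq0$. Hence $f_*\kappa_k\ne0$,
and Lemma \ref{l:step} gives $f_*\omega_k\ne0$.
\end{pf}

\begin{pfn}{Theorem \ref{t:main}, conclusion}
Under $(H)$, Propositions \ref{p:zero}(ii) and \ref{p:nonzero} are incompatible
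for $k=k_0$. So $(H)$ is false.
\end{pfn}

\section{Appendix}

\begin{lem}\label{l:green}
Let $L$ be positive, let $\rho=\rho_{a,\mu}$, and let $Lv=\rho^{-s}$. If $2<s<n$,
then $v\le C\rho^{2-s}$. If $s>n$, then
$c\mu^{n-s}\rho^{2-n}\le v\le C\mu^{n-s}\rho^{2-n}$.
\end{lem}

\begin{pf}
In a small chart with group $\Gamma$, let $\tilde G$ be the Dirichlet Green
function of the lifted operator. The Green function $G$ of $L$ differs there from
$\sum_{\beta\in\Gamma}\tilde G(x,\beta y)$ by a locally bounded function. Moreover
$G>0$ by the maximum principle. Hence $G$ is comparable to $d^{2-n}$. Balls of
radius $r\le1$ have volume comparable to $r^n$.

We split $v(x)=\int G(x,y)\rho(y)^{-s}dy$ into three parts. The region
$d(x,y)\le\rho(x)/2$ contributes $O(\rho(x)^{2-s})$. So does the region
$\rho(y)\ge2\rho(x)$, because $s>2$. The rest contributes at most
$$
C\rho(x)^{2-n}\int_{\{\rho\le2\rho(x)\}}\rho^{-s}.
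$$
This gives both upper bounds. For the lower bound we integrate over $B(a,\mu)$
only.
\end{pf}

The next lemma is the local part of the equivariant Yamabe problem
\cite{Au,HV,Ma}. We indicate how it follows from an estimate of Brendle.

\begin{lem}\label{l:local}
Let $n\ge6$ and $\bar m=\lfloor\frac{n-2}2\rfloor$, and let $\Gamma\subset O(n)$
be finite. Let $g=\exp(h)$ be a smooth $\Gamma$-invariant metric near $0\in\R^n$,
written in normal coordinates, with ${\rm tr}\,h=O(|x|^{2\bar m+2})$. Suppose that
the Taylor polynomial $\bar h=\sum_{m=2}^{\bar m}h^{(m)}$ of $h$ is not zero. Then
every neighborhood of $0$ supports a $\Gamma$-invariant function $v\ge0$ with
$\int vL_gv\,dv_g<S\|v\|_{p+1}^2$.
\end{lem}

\begin{pf}
Fix a small $r>0$, and a radial cut-off $\chi$ equal to $1$ on $B_r$ and supported
in $B_{2r}$. For $\mu\le r/2$, Brendle \cite{Br} constructs a vector field $\xi$
on $\R^n$ such that
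$$
{\rm div}\Big[\delta_\mu^{p+1}\Big(\chi\bar h-\nabla\xi-\nabla\xi^{T}
+\frac2n({\rm div}\,\xi)\,{\rm Id}\Big)\Big]=0,\qquad
|\nabla^j\xi|\le C_j\sum_m|h^{(m)}|(\mu+|x|)^{m+1-j}.
$$
Here $|h^{(m)}|$ is the norm of the coefficients of $h^{(m)}$. From these
properties he proves \cite[Proposition 1]{Br} that
$v=\delta_\mu+\xi\cdot\nabla\delta_\mu+\frac{n-2}{2n}({\rm div}\,\xi)\delta_\mu$
satisfies, for fixed $r$ and $\mu\to0$,
\begin{align*}
\int_{B_r}\Big(|\nabla v|_g^2+\frac{n-2}{4(n-1)}R_gv^2\Big)dx
&\le S\Big(\int_{B_r}|v|^{p+1}dx\Big)^{\frac2{p+1}}+O(\mu^{n-2})\\
&\quad-c\,\mu^{n-2}\sum_m|h^{(m)}|^2\int_{B_r}(\mu+|x|)^{2m+2-2n}dx .
\end{align*}
The system for $\xi$ is linear and its data are invariant. So the average of $\xi$
over $\Gamma$ solves it and obeys the same bounds. We may thus take $v$ invariant.

Passing to $\chi|v|$, and replacing $dx$ by $dv_g$, produces errors
$O(\mu^{n-2})$. Since $2m+2-2n\le-n$ for $m\le\bar m$, the last integrals tend to
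infinity as $\mu\to0$. So the negative term dominates.
\end{pf}

\begin{pfn}{Proposition \ref{p:ps}}
The functions $v_j=\hat u_j$ form a bounded Palais--Smale sequence for
$\frac12\|v\|^2-\frac1{p+1}\int v_+^{p+1}$. Testing with $(v_j)_-$ shows that the
negative parts tend to zero, so we may discard them. Any weak limit is a
nonnegative solution, and so it vanishes by $(H)$.

Pass to a subsequence. By the Sobolev inequality, $v_j\to0$ in $H^1$ near each
point at which the limit of the measures $v_j^{p+1}dv$ has mass below a fixed
constant. So $v_j=\sum_x\chi_xv_j+o(1)$, where $x$ runs over a finite set and the
cut-offs $\chi_x$ are supported in disjoint charts. Each term lifts to a
nonnegative Palais--Smale sequence with compact support in a ball, which is
invariant under the group $\Gamma$ of the chart. To see this, average the test
functions over $\Gamma$.

We regard the ball as part of a closed manifold and apply Struwe's theorem
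\cite{St}, in the Riemannian form of \cite[Chapter 3]{DHR}. It states that, along
a subsequence, a nonnegative weakly null Palais--Smale sequence is, up to $o(1)$
in $H^1$, a finite sum of pairwise separated standard bubbles. Their parameters
$(y_i,\mu_i)$ are unique up to order and up to changes of size $o(\mu_i)$.

By this uniqueness, $\Gamma$ permutes the indices. Let $\Gamma_i$ be the
stabilizer of $i$. For $\beta\in\Gamma_i$ we have $|\beta y_i-y_i|=o(\mu_i)$, so
we may replace $y_i$ by its average over $\Gamma_i$. For $\beta\notin\Gamma_i$,
separation gives $|\beta y_i-y_i|/\mu_i\to\infty$. Hence the projection $a_i$ of
$y_i$ has isotropy group $\Gamma_i$, and $(a_i,\mu_i)$ is centered. The sum of the
bubbles in the orbit of $i$ is, up to $o(1)$, the lift of $\delta_{a_i,\mu_i}$.
Distinct orbits give separated sequences in $X$.

This is the decomposition in (\ref{dec}). Finally, by (\ref{centered}),
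$J(u_j)=NS^{-n/2}\|\hat u_j\|^2=\sum_iw(a_i)+o(1)$. So $b$ is an integer, and it
is positive since $J\ge1$.
\end{pfn}

\begin{lem}\label{l:bar}
In both cases (a) and (b) the following hold.
\begin{description}
\item(i) $\mathcal M_k$ is a topological manifold, and there is a class
$[B_k]\in\tilde H_*(B_k)$ which generates the local homology at each point of
$\mathcal M_k$.
\item(ii) The map $\pi$ is continuous, and there is a class
$\theta\in H^{\dim V}(\mathcal D_k)$ satisfying (\ref{cap}).
\end{description}
\end{lem}

\begin{pf}
(i) In case (a), $B_k$ is the usual barycenter space of the closed manifold $V$,
as in \cite{BC,OA}. The set $\mathcal M_k$ is a bundle of open simplices over the
space of $k$-point subsets of $V$, and has dimension $k(D+1)-1$. If we triangulate
$V$, the moments of degree at most $2k$ identify $(B_k,B_{k-1})$ with a compact
semialgebraic pair. So this pair is triangulable. As $B_{k-1}$ has codimension
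$D+1\ge2$, the sum of the top simplices is a cycle. Its class is $[B_k]$.

In case (b), $B_k$ consists of the atomic probability measures on $[0,1]$ whose
support counts at most $k$, where an endpoint counts once and an interior point
twice. These are exactly the measures whose first $k$ moments lie on the boundary
of the convex hull of the curve $(s,s^2,\dots,s^k)$, $0\le s\le1$. Each of them is
determined by these moments \cite{KS}. So $B_k$ is a sphere of dimension $k-1$,
the set $\mathcal M_k$ is open in it, and we take for $[B_k]$ the generator of
$\tilde H_{k-1}(B_k)$.

(ii) Let $\sigma_j\to\sigma$ in $\mathcal M_k$. Near each atom of $\sigma$, the
atoms of $\sigma_j$ have total weight at least that of this atom. Since both
measures have weight $k$, the measure $\sigma_j$ has exactly one atom there, of
the same weight, and it has no other atoms. So $\pi$ is continuous.

Let $Y=\{\sigma\in\mathcal M_k:s_0\in{\rm supp}\,\sigma\}$. It is a closed
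submanifold of codimension $\dim V$. In case (b) it is open and closed in
$\mathcal M_k$. For $k\ge2$, the preimage of $\mathcal M_k$ under the map
(\ref{cone}) is
$$
\{\sigma\in\mathcal M_{k-1}:s_0\notin{\rm supp}\,\sigma\}\times(0,1),
$$
and this set is mapped homeomorphically onto $Y$. Hence $\kappa_k|_K$ is the image
of the fundamental class of $Y$ along $Y\cap K$. The same is true for $k=1$. Since
$\omega_k|_K$ is the fundamental class of $O$ along $K$, it suffices to find
$\theta$ such that $\pi^*\theta$ comes, on $O$, from the Thom class of $Y$.

In case (b), $\mathcal D_k$ is the finite set of the multiples $l[\gamma(1)]$. We
let $\theta\in H^0(\mathcal D_k)$ be the function $l$ modulo $2$. Then
$\pi^*\theta$ is the indicator function of $Y$, as required.

In case (a), let $\mathbb G$ be a model of $K(\Z_2,D)$ which is an abelian
topological group. Let $o:V\to\mathbb G$ represent the generator of $H^D(V)$. We
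let $\theta$ be the class of the map $\sum_i[a_i]\mapsto\sum_io(a_i)$. It depends
only on the homotopy class of $o$. On $O$, the mutual distances of the atoms are
bounded below. Choose a disc around $s_0$ so small that it contains at most one
atom of any $\sigma\in O$. We may take for $o$ the map $V\to S^D$ collapsing the
complement of this disc, followed by a based generator $S^D\to\mathbb G$. The map
representing $\pi^*\theta$ is then the Pontryagin--Thom collapse associated with
$Y$, followed by this generator. This proves (\ref{cap}).
\end{pf}

\end{document}
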